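\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\el}[1]{\underline{#1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\reg}{{\triangle}}
\newcommand{\Sum}{{\oplus}\{\ell{:}A_\ell\}_{\ell\in L}}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\pair}{\langle\_,\_\rangle}
\newcommand{\Write}{\mathsf{write}\;}
\newcommand{\Read}{\mathsf{read}\;}
\newcommand{\Copy}{\mathsf{copy}\;}
\newcommand{\Call}{\mathsf{call}\;}
\newcommand{\snip}{\mathsf{snip}}
\newcommand{\thr}{\mathsf{thr}}
\newcommand{\cell}{{!}\mathsf{cell}}
\newcommand{\dest}{\mathsf{dest}}
\newcommand{\cnf}{\mathcal{C}}
\DeclareMathOperator{\dom}{dom}
\newcommand{\rul}[3]{\dfrac{#2}{#3}\,{\scriptstyle\mathsf{#1}}}
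\allowdisplaybreaks

\title{Type Safety for Data Layout by Splitting Footprints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In DeYoung and Pfenning's type theory SNAX, concurrent futures write into
parts of flat memory blocks. We give a short proof of its type safety. Each
typing judgment determines a set of addresses, its footprint, and a snip
divides this set between its two premises. That fact replaces the
eligibility lemmas and the case analysis of the original proof. It also
reveals that the published preservation statement has counterexamples,
although no program can reach one. We characterize them exactly, prove every
other instance of preservation, and prove progress as published.

\smallskip\noindent\emph{Keywords:} semi-axiomatic sequent calculus, type
safety, futures, data layout, footprints
\end{abstract}

\section{Introduction}

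Under the Curry--Howard correspondence, a cut composes two programs. In the
semi-axiomatic sequent calculus of DeYoung, Pfenning, and
Pruiksma~\cite{sax}, these programs are the writer and a reader of a future,
and the cut allocates the cell that they share. The cell has a fresh name, so
creating it cannot disturb the rest of the computation.

Our subject is SNAX, the refinement of this calculus with which DeYoung and
Pfenning~\cite{snax} describe data layout. It has a second form of
composition, the \emph{snip}, whose shared cell is at an address such as
$c\cdot\pi_1$ inside an existing block. The main theorem of~\cite{snax} is
type safety, consisting of preservation and progress. The difficulty is that
the address of a snip is not fresh. Its availability must be deduced from the
typing rules for \emph{eligible} addresses, the parts of a process's
destination that others supply. The original proof compares addresses two at
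a time. It establishes four auxiliary lemmas and then treats a snip through
four obligations, three of which need nested case analyses.

We work with one set of addresses instead. Start with everything inside the
destination of a process, and remove everything inside its eligible
addresses. Call the remainder the \emph{footprint}. If the premises of a snip
have footprints $F_1$ and $F_2$, then its conclusion has footprint
\[ F=F_1\uplus F_2 . \]
Apart from scoping, the conditions for typing a configuration say only that
each footprint avoids the addresses listed before it. The two threads created
by a snip inherit this property from their parent.

One correction is unavoidable: preservation is false exactly as stated
in~\cite{snax}. The rules accept a configuration in which a thread is about to
create a cell that already exists further along. We call steps of this kind
\emph{collisions} and show that they are precisely the false instances of the
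statement. They never occur in the execution of a well-typed program.

The paper provides:
\begin{itemize}
\item a single lemma about eligibility, and a restatement of configuration
  typing in terms of footprints (Sections~\ref{sec:foot}
  and~\ref{sec:restate});
\item proofs of preservation and progress, covering every reduction rule,
  with recursive types and processes (Section~\ref{sec:safety}); and
\item a counterexample to unrestricted preservation
  (Section~\ref{sec:counter}), and a proof that our theorem omits no true
  instance (Proposition~\ref{prop:sharp}).
\end{itemize}
We take definitions from~\cite{snax} but assume none of its results.
Section~\ref{sec:related} compares the two proofs and credits the ideas we
borrow.

\section{SNAX: A type theory with cuts and snips}\label{sec:snax}

This section recalls the system of \cite[Section~3]{snax} in slightly
abbreviated notation. Appendix~\ref{app:aux} records the conventions that we
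have made explicit.

\paragraph{Addresses and judgments.}
An address is a variable $x$ or a runtime name $\alpha$, followed by a finite
word of projections $\pi_1$, $\pi_2$, and $\bar\ell$, where $\ell$ is a label.
We write $a\succeq b$, and say that $a$ \emph{extends} $b$, if $b$ is a prefix
of $a$. We write $a\succ b$ if also $a\neq b$. The types are
\[ A,B,C ::= A_1\times A_2 \mid \one \mid \Sum \mid \dn A \mid A_1\to A_2
   \mid t , \]
with $L$ nonempty. In the judgment $\Gamma\vdash P::(c:C)$, the address $c$ is
the \emph{destination} of the process $P$. The context $\Gamma$ is a multiset
of ordinary entries $a{:}A$ and eligible entries $\el{a{:}A}$. In the rules,
$\gamma$ stands for $(c:C)$ and bound variables are fresh.

\paragraph{Structural rules.}
\[
\rul{W}{\Gamma\vdash P::\gamma}{\Gamma,a{:}A\vdash P::\gamma}\qquad
\rul{C}{\Gamma,a{:}A,a{:}A\vdash P::\gamma}{\Gamma,a{:}A\vdash P::\gamma}\qquad
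\rul{C_E}{\Gamma,\el{a{:}A},a{:}A\vdash P::\gamma}
         {\Gamma,\el{a{:}A}\vdash P::\gamma}
\]

\paragraph{Composition and copying.}
\begin{gather*}
\rul{CUT}{\Gamma_1\vdash P::(x:A)\quad \Gamma_2,x{:}A\vdash Q::\gamma}
         {\Gamma_1,\Gamma_2\vdash (x\leftarrow P;Q)::\gamma}\qquad
\rul{SNIP}{\Gamma_1\vdash P::(a:A)\quad \Gamma_2,\el{a{:}A}\vdash Q::\gamma}
          {\Gamma_1,\Gamma_2\vdash \snip(P;Q)::\gamma}\\[1ex]
\rul{ID}{}{a{:}A\vdash \Copy c\;a::(c:A)}
\end{gather*}
As required in~\cite{snax}, copies are expanded before execution, so that
$\mathsf{ID}$ is used only at pointer and function types.

\paragraph{Pairs, unit, tagged unions, and pointers.}
Each of these types has an axiom for writing and a left rule for reading.
\begin{gather*}
\rul{{\times}A}{}{\el{c{\cdot}\pi_1{:}A_1},\el{c{\cdot}\pi_2{:}A_2}
   \vdash\Write c\;\pair::(c:A_1\times A_2)}\\[1ex]
\rul{{\times}L}{\Gamma,a{\cdot}\pi_1{:}A_1,a{\cdot}\pi_2{:}A_2\vdash Q::\gamma}
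   {\Gamma,a{:}A_1\times A_2\vdash\Read a\;(\pair\Rightarrow Q)::\gamma}\\[1ex]
\rul{1A}{}{\cdot\vdash\Write c\;\tup{}::(c:\one)}\qquad
\rul{1L}{\Gamma\vdash Q::\gamma}
   {\Gamma,a{:}\one\vdash\Read a\;(\tup{}\Rightarrow Q)::\gamma}\\[1ex]
\rul{{\oplus}A}{k\in L}
   {\el{c{\cdot}\bar k{:}A_k}\vdash\Write c\;k::(c:\Sum)}\\[1ex]
\rul{{\oplus}L}{\Gamma,a{\cdot}\bar\ell{:}A_\ell\vdash Q_\ell::\gamma
   \quad\text{for all }\ell\in L}
   {\Gamma,a{:}\Sum\vdash\Read a\;(\ell\Rightarrow Q_\ell)_{\ell\in L}::\gamma}
   \\[1ex]
\rul{\dn A}{}{b{:}A\vdash\Write c\;\tup{b}::(c:\dn A)}\qquad
\rul{\dn L}{\Gamma,x{:}A\vdash Q::\gamma}
   {\Gamma,a{:}\dn A\vdash\Read a\;(\tup{x}\Rightarrow Q)::\gamma}
\end{gather*}

\paragraph{Functions.}
Here a right rule writes and an axiom reads.
\begin{gather*}
\rul{{\to}R}{\Gamma,x{:}A_1\vdash Q::(z:A_2)}
   {\Gamma\vdash\Write c\;(\tup{x,z}\Rightarrow Q)::(c:A_1\to A_2)}\\[1ex]
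\rul{{\to}A}{}{a{:}A_1\to A_2,\,b{:}A_1\vdash\Read a\;\tup{b,c}::(c:A_2)}
\end{gather*}

\subsection{Recursive types and processes}

A fixed signature contains contractive type definitions $t=A$. Types are
identified with their unfoldings, so each has a unique outermost constructor.
The signature also contains process definitions $p\;z\;x_1\cdots x_n=Q$, with
distinct parameters and $x_1{:}A_1,\dots,x_n{:}A_n\vdash Q::(z:C)$. Each such
definition gives an axiom
\[ \rul{CALL}{}{a_1{:}A_1,\dots,a_n{:}A_n\vdash
   \Call p\;c\;a_1\cdots a_n::(c:C)} . \]

Typing is closed under \emph{substitution} of addresses for variables: once
bound variables are renamed, a substitution maps every rule instance to a rule
instance.

\subsection{Configurations and their dynamics}

A configuration $\cnf$ is a finite multiset of \emph{objects} at variable-free
addresses. An object is either a filled cell $\cell(c,S)$ or a thread
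$\thr(c,P)$. The latter abbreviates a running process together with its empty
cell at $c$. A configuration without threads is \emph{final}. The steps are
the following, applied within any configuration.
\begin{align*}
\thr(c,(x\leftarrow P;Q)) &\longmapsto
   \thr(\alpha,[\alpha/x]P),\ \thr(c,[\alpha/x]Q) && \alpha\text{ fresh}\\
\thr(c,\snip(P;Q)) &\longmapsto \thr(a,P),\ \thr(c,Q) && \dest(P)=\{a\}\\
\thr(c,\Write c\;S) &\longmapsto \cell(c,S)\\
\thr(c,\Call p\;c\;\vec a) &\longmapsto \thr(c,[c/z,\vec a/\vec x]Q)
   && p\;z\;\vec x=Q\\
\cell(a,S),\ \thr(c,\Read a\;T) &\longmapsto
   \cell(a,S),\ \thr(c,S\triangleright T)\\
\cell(a,S),\ \thr(c,\Copy c\;a) &\longmapsto \cell(a,S),\ \cell(c,S)
\end{align*}
The function $\dest$ extracts the destination from the syntax
(Appendix~\ref{app:aux}). The partial operation $\triangleright$ is given by
\begin{gather*}
\pair\triangleright(\pair\Rightarrow Q)=Q,\qquad
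\tup{}\triangleright(\tup{}\Rightarrow Q)=Q,\qquad
k\triangleright(\ell\Rightarrow Q_\ell)_{\ell\in L}=Q_k\quad(k\in L),\\
\tup{b}\triangleright(\tup{x}\Rightarrow Q)=[b/x]Q,\qquad
(\tup{x,z}\Rightarrow Q)\triangleright\tup{b,c}=[b/x,c/z]Q .
\end{gather*}

A configuration context $\Phi$ assigns types to finitely many distinct
addresses. The relation $\Phi\vDash_c\Gamma$ means that
\begin{enumerate}
\item[(i)] if $a{:}A\in\Gamma$, then $a{:}A\in\Phi$;
\item[(ii)] if $\el{a{:}A}\in\Gamma$, then $a{:}A\in\Phi$ and $a\succ c$; and
\item[(iii)] if $a{:}A\in\Phi$ and $a\succ c$, then $\el{a{:}A}\in\Gamma$ or
  $a\succ b$ for some $\el{b{:}B}\in\Gamma$.
\end{enumerate}
The \emph{process of} $\thr(c,P)$ is $P$, and that of $\cell(c,S)$ is
$\Write c\;S$. The configuration rules of~\cite{snax} type single objects
(\textsf{THREAD}, \textsf{CELL}) and concatenate the results (\textsf{EMP},
\textsf{JOIN}). Thus a \emph{typing} $\Phi_0\vDash\cnf::\Phi$ consists of a
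list $o_1,\dots,o_n$ of the objects of $\cnf$ and derivations
$\Gamma_i\vdash P_i::(c_i:C_i)$, where $o_i$ has address $c_i$ and process
$P_i$. Putting $\Phi_i=\Phi_{i-1},c_i{:}C_i$, we require $\Phi_n=\Phi$ and,
for every $i$,
\begin{equation}\label{eq:orig}
 c_i\notin\dom\Phi_{i-1}\qquad\text{and}\qquad\Phi_{i-1}\vDash_{c_i}\Gamma_i .
\end{equation}
A fresh name is one that occurs in neither $\cnf$ nor $\Phi_0$.

\section{Footprints for type safety}

\subsection{The limits of preservation}\label{sec:counter}

Preservation in~\cite[Section~3.6]{snax} asserts that
$\Phi_0\vDash\cnf::\Phi$ and $\cnf\longmapsto\cnf'$ imply
$\Phi_0\vDash\cnf'::\Phi'$ for some $\Phi'\supseteq\Phi$. To see why this needs
a qualification, let $a=\alpha\cdot\bar k$ and consider
\[ \thr\bigl(\alpha,\ \snip(\Write a\;\tup{};\ \Write\alpha\;k)\bigr),\quad
   \cell(a,\tup{}) . \]
Both processes are typed in the empty context, at
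$\alpha:{\oplus}\{k{:}\one\}$ and $a:\one$ respectively. With $\Phi_0$ empty
and the objects in the order shown, \eqref{eq:orig} holds, because
$a\neq\alpha$ and $\alpha\not\succ a$. Executing the snip produces a second
object at $a$, and the result has no typing.

The trouble is that a part, $a$, was listed after the whole, $\alpha$. Call a
typing \emph{inside-out} if no $c_i$ extends an address in $\dom\Phi_{i-1}$.
We will see that all configurations reached by a program have inside-out
typings.

\subsection{Turning eligibility into a partition}\label{sec:foot}

The \emph{region} of an address $a$ is $\reg a=\{b\mid b\succeq a\}$. The
\emph{footprint} of a judgment $\Gamma\vdash P::(c:C)$ is
\[ F=\reg c\ \setminus\bigcup_{\el{e{:}E}\in\Gamma}\reg e . \]
We write $\uplus$ for a union of pairwise disjoint sets. A union indexed by a
context has one term for each occurrence of an eligible entry.

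\begin{lemma}[Partition]\label{lem:part}
If\/ $\Gamma\vdash P::(c:C)$ has footprint $F$, then $\dest(P)=\{c\}$,
\[ c\in F,\qquad\text{and}\qquad
   \reg c=F\uplus\biguplus_{\el{e{:}E}\in\Gamma}\reg e . \]
Moreover:
\begin{enumerate}
\item[(a)] if the last rule is $\mathsf{CUT}$ or ${\to}\mathsf{R}$, its first
  premise has no eligible entries;
\item[(b)] if the last rule is $\mathsf{SNIP}$, and its premises have
  footprints $F_1$ and $F_2$, then $F=F_1\uplus F_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction on the derivation. In each case the claim about $\dest$ is
immediate from its definition.

\emph{Case: an axiom.} The eligible addresses are $c\cdot\pi_1$ and
$c\cdot\pi_2$, or just $c\cdot\bar k$, or there are none. Their regions are
disjoint subsets of $\reg c\setminus\{c\}$.

\emph{Case: a structural rule or a left rule.} The conclusion has the same
destination and eligible entries as a premise.

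\emph{Case: $\mathsf{CUT}$ or ${\to}\mathsf{R}$.} The destination of the first
premise is a fresh variable. By induction, an eligible address of that premise
would extend this variable. It would also occur in the conclusion, contrary to
freshness. This proves (a). So the conclusion of ${\to}\mathsf{R}$ has no
eligible entries, and that of $\mathsf{CUT}$ has the destination and eligible
entries of its second premise.

\emph{Case: $\mathsf{SNIP}$.} The inductive hypotheses give $c\in F_2$ and
\[ \reg a=F_1\uplus\biguplus_{\el{e{:}E}\in\Gamma_1}\reg e,\qquad
   \reg c=F_2\uplus\reg a\uplus\biguplus_{\el{e{:}E}\in\Gamma_2}\reg e . \]
Substituting the first equation into the second gives the required partition,
with $F=F_1\uplus F_2$.
\end{proof}

\subsection{Configuration typing through footprints}\label{sec:restate}

Write $\Gamma\sqsubseteq\Phi$ if every entry of $\Gamma$, with any underlining
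removed, belongs to $\Phi$. Let $\reg\Phi$ be the union of the regions of the
addresses in $\Phi$. The footprint $F(o_i)$ of a listed object is that of its
judgment $\Gamma_i\vdash P_i::(c_i:C_i)$.

\begin{lemma}\label{lem:restate}
In the definition of a typing, \eqref{eq:orig} can be replaced by
\[ \textup{(S)}\quad\Gamma_i\sqsubseteq\Phi_{i-1}
   \qquad\text{and}\qquad
   \textup{(D)}\quad F(o_i)\cap\dom\Phi_{i-1}=\emptyset . \]
A typing is inside-out exactly when, for every $i$,
\[ (\mathrm{D}^+)\quad F(o_i)\cap\reg\Phi_{i-1}=\emptyset . \]
\end{lemma}

\begin{proof}
Since $c_i\in F(o_i)$, both versions require $c_i\notin\dom\Phi_{i-1}$, so
addresses have unique types in both. Eligible addresses strictly extend $c_i$
by Lemma~\ref{lem:part}, so (i) and (ii) amount to (S). Given (S),
condition (iii) says that every $a\succ c_i$ in $\dom\Phi_{i-1}$ lies in an
eligible region. This is the rest of (D).

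Condition $(\mathrm{D}^+)$ gives $c_i\notin\reg\Phi_{i-1}$, which is the
inside-out condition. Conversely, suppose that $d\in F(o_i)$ extends
$b\in\dom\Phi_{i-1}$. As $d$ lies in no eligible region, neither does $b$, so
(D) forces $b\not\succeq c_i$. Both $b$ and $c_i$ are prefixes of $d$. Hence
$c_i\succ b$, and the typing is not inside-out.
\end{proof}

Passing from the conclusion of a structural rule to its premise preserves (S)
and the footprint. We may therefore assume that \emph{no derivation in a given
typing ends with a structural rule}. The last rule is then determined by the
process.

\subsection{Preservation and progress}\label{sec:safety}

Both theorems need the usual check that a reader agrees with the cell it
reads.

\begin{lemma}\label{lem:read}
Suppose that a typing lists $\cell(a,S)$ and a thread $o_i$ whose process is
$\Read a\;T$ or $\Copy c_i\;a$. Let $P'$ be $S\triangleright T$ or
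$\Write c_i\;S$, respectively. Then $P'$ is defined, and
$\Gamma'\vdash P'::(c_i:C_i)$ for some $\Gamma'\sqsubseteq\Phi_{i-1}$ with the
same eligible entries as $\Gamma_i$.
\end{lemma}

\begin{proof}
The thread's last rule gives $\Gamma_i=\Gamma,a{:}A$, and $a{:}A\in\Phi_{i-1}$
by (S). Addresses in a typing are distinct, so this entry comes from the cell,
which therefore precedes the thread. Thus $\Theta\vdash\Write a\;S::(a:A)$ for
some $\Theta\sqsubseteq\Phi_{i-1}$, and the last rule is the writing rule for
$A$.

\emph{Case: the thread ends with a left rule.} The possibilities are
\[
\begin{array}{l|l|l|l|l}
A & S & \Theta & P' & \Gamma'\\ \hline
A_1\times A_2 & \pair & \el{a{\cdot}\pi_1{:}A_1},\ \el{a{\cdot}\pi_2{:}A_2}
   & Q & \Gamma,\ a{\cdot}\pi_1{:}A_1,\ a{\cdot}\pi_2{:}A_2\\
\one & \tup{} & \cdot & Q & \Gamma\\
\Sum & k\in L & \el{a{\cdot}\bar k{:}A_k} & Q_k
   & \Gamma,\ a{\cdot}\bar k{:}A_k\\
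\dn B & \tup{b} & b{:}B & [b/x]Q & \Gamma,\ b{:}B
\end{array}
\]
A premise of the left rule types $P'$, after substitution in the last row. The
entries added to $\Gamma$ are ordinary, and they lie in $\Phi_{i-1}$ because
$\Theta\sqsubseteq\Phi_{i-1}$.

\emph{Case: ${\to}\mathsf{A}$.} Here $A=B\to C_i$, $\Gamma=b{:}B$, and
$S=(\tup{x,z}\Rightarrow Q)$ with $\Theta,x{:}B\vdash Q::(z:C_i)$.
Substitution types $P'=[b/x,c_i/z]Q$ in $\Gamma'=\Theta,b{:}B$.

\emph{Case: $\mathsf{ID}$.} Here $A=C_i$, and the cell is typed by
$\dn\mathsf{A}$ or ${\to}\mathsf{R}$. The same rule with destination $c_i$
types $P'$ in $\Gamma'=\Theta$.

In the last two cases $\Gamma_i$ has no eligible entries. Neither does
$\Gamma'$, by the form of $\dn\mathsf{A}$ and Lemma~\ref{lem:part}(a).
\end{proof}

Given a typing, call a step a \emph{collision} if it executes a snip whose new
address lies in the footprint of an object listed after the stepping thread.
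The step in Section~\ref{sec:counter} is one.

\begin{theorem}[Preservation]\label{thm:pres}
Fix a typing $\Phi_0\vDash\cnf::\Phi$ and a step $\cnf\longmapsto\cnf'$.
\begin{enumerate}
\item[(a)] Unless the step is a collision, $\Phi_0\vDash\cnf'::\Phi'$ for some
  $\Phi'\supseteq\Phi$.
\item[(b)] If the given typing is inside-out, then the step is not a
  collision, and the new typing can be chosen inside-out.
\end{enumerate}
\end{theorem}

\begin{proof}
Let the stepping thread be $o_i$, with address $c$ and footprint $F$. By
Lemma~\ref{lem:restate}, we must maintain (S) and (D), and for (b) also
$(\mathrm{D}^+)$.

\emph{Case: write, call, read, or copy.} The thread becomes a single object at
$c$, which we list in its place. After a write, its process is unchanged.
After a call, its process is typed in $\Gamma_i$ by substitution. After a read
or a copy, Lemma~\ref{lem:read} types it. So (S) holds, and no address, type,
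or footprint has changed.

\emph{Case: cut or snip.} The thread becomes a thread at a new address $a$ and
a thread at $c$, which we list in that order in its place. The premises of its
last rule type them, after substituting $a=\alpha$ for $x$ in a cut. Let their
footprints be $F_1$ and $F_2$, and let $\Phi'=\Phi,a{:}A$. Condition (S) holds
because the only new entry, $a{:}A$, is supplied by the first thread. For
disjointness, we must check $F_1$ and $F_2$ against $\Phi_{i-1}$, and check $a$
against $F_2$ and the later footprints.
\begin{itemize}
\item For a cut, $F_2=F$ by Lemma~\ref{lem:part}(a), and
  $F_1\subseteq\reg\alpha$. By freshness, $\reg\alpha$ is disjoint from
  $\reg\Phi$, which contains $\reg\Phi_{i-1}$ and every old footprint.
\item For a snip, $F=F_1\uplus F_2$, so $F_1$ and $F_2$ avoid whatever $F$
  avoids. By definition, $F_2$ avoids $\reg a$. The later footprints avoid $a$
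  unless the step is a collision. Under $(\mathrm{D}^+)$ they avoid all of
  $\reg c\supseteq\reg a$, which excludes a collision and maintains
  $(\mathrm{D}^+)$.\qedhere
\end{itemize}
\end{proof}

\begin{theorem}[Progress]\label{thm:prog}
If\/ $\cdot\vDash\cnf::\Phi$, then $\cnf$ is final or can take a step.
\end{theorem}

\begin{proof}
If $\cnf$ is not final, let $o_i$ be the first thread in the typing. A cut or a
well-typed write or call can always step. A snip can step because, by
Lemma~\ref{lem:part}, $\dest$ of its first process is a singleton. For a read
or a copy, (S) puts the source address in $\Phi_{i-1}$. That address belongs to
an earlier object, which must be a filled cell. By Lemma~\ref{lem:read}, the
step is defined.
\end{proof}

For programs, safety needs no qualification.

\begin{corollary}
Let\/ $\cdot\vdash P::(\alpha:A)$. Every configuration $\cnf$ reachable from
$\thr(\alpha,P)$ satisfies $\cdot\vDash\cnf::\Phi$ for some $\Phi$ containing
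$\alpha{:}A$, and is final or can take a step.
\end{corollary}

\begin{proof}
The initial typing has one object and an empty $\Phi_0$, so it is inside-out.
Apply Theorem~\ref{thm:pres} along the execution, and then
Theorem~\ref{thm:prog}.
\end{proof}

\section{Related work}\label{sec:related}

The closest work, and the only earlier safety proof for SNAX known to us, is
that of DeYoung and Pfenning~\cite[Appendix~B]{snax}. They prove by separate
inductions that eligible addresses extend the destination and that they are
pairwise incomparable. Further lemmas concern common extensions and the
relation $\vDash_c$. For a snip they then re-establish (i)--(iii), and the
novelty of the address, for each of the two threads. Here the two inductions
become one, whose snip case substitutes one equation into another.
Conditions (i)--(iii) are examined only in Lemma~\ref{lem:restate}, and
preservation for a snip follows from set inclusions. The freshness argument in
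Lemma~\ref{lem:part}(a) and the fact about $\dest$ are theirs.

Their displayed preservation cases treat a cut or a snip in a thread standing
alone, where no collision is possible. The counterexample concerns a case that
they do not display, in which the new address is passed on to later objects.
They also leave implicit the preservation cases covered by
Lemma~\ref{lem:read}.

Listing writers before readers, and deriving progress from that order, comes
from the metatheory of SAX and futures~\cite{sax,futures}. The word
\emph{footprint}, and the idea of dividing memory between parallel processes,
come from separation logic~\cite{local,csl}. Viewing a structure with some
parts removed as an object in its own right goes back at least to Minamide's
data structures with a hole~\cite{minamide}, and is central to Bagrel's work on
destination passing~\cite{bagrel}. That work, LoCal~\cite{localpl}, and
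SoCal~\cite{socal} prove safety for other calculi with explicit destinations or
layouts. What we add is the observation that the eligibility rules of SNAX
already define such a division of memory.

\section{Conclusion}

Eligible addresses partition the region of a destination, and a snip refines
the partition. Type safety for SNAX follows from this fact and the usual
agreement between readers and writers. The same fact identifies the exact
scope of preservation.

The argument relies on filled cells being persistent. Whether it extends to
linear data, where reading a cell may release its region for reuse, is a
question for future work.

\appendix

\section{Auxiliary definitions and conventions}\label{app:aux}

The set $\dest(P)$ is $\{c\}$ when $P$ is $\Write c\;S$, $\Copy c\;a$,
$\Read a\;\tup{b,c}$, or $\Call p\;c\;\vec a$. For a cut or a snip, it is
$\dest$ of the second process. For any other read, it is the union of $\dest$
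over the branches.

Three details of Section~\ref{sec:snax} are implicit in~\cite{snax}. Its
definition of $\dest$ has no clause for calls. Its SNAX copy step does not
display the empty cell being consumed, although its SAX copy step does. It
does not state that label sets are nonempty, but its lemma on $\dest$ needs
this.

DeYoung and Pfenning also presuppose that the destination of a judgment extends
none of its ordinary addresses, and describe this as an invariant of the rules.
We have used the rules as displayed, without assuming it.
Proposition~\ref{prop:presup} proves it for inside-out typings. Consequently,
Theorem~\ref{thm:pres}(b), progress, and the corollary also hold if it is
imposed as a side condition on every judgment. The counterexample of
Section~\ref{sec:counter} satisfies this side condition as well.

\section{Supplementary metatheorems}

The proofs in Section~\ref{sec:safety} use neither of the following results.
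The first shows that, for the displayed rules, the exception in
Theorem~\ref{thm:pres}(a) cannot be narrowed.

\begin{proposition}\label{prop:sharp}
The result of a collision has no typing.
\end{proposition}

\begin{proof}
The eligible addresses of a derivable judgment depend only on its process.
Indeed, they are fixed by the syntax in axioms, absent in ${\to}\mathsf{R}$,
and inherited from a premise in structural rules, left rules, and
$\mathsf{CUT}$. In $\mathsf{SNIP}$ they are those of the two premises, less the
destination of the first. So an object has the same footprint in every typing.

Suppose that the thread at $c$ creates a thread at $a$, and that $a$ lies in
the footprint $G$ of a later object at $d$. By (D) for the old typing,
$c\notin G$. Every address between $d$ and $a$ in the prefix order lies in $G$,
and both $c$ and $d$ are prefixes of $a$. Hence $a\succeq d\succ c$.

In a typing of the result, addresses would be distinct, so $a\succ d$. The
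object at $d$ would precede the one at $a$ by (D), and the latter would precede
the thread at $c$ by (S). By (D) for that thread, $d\in\reg e$ for one of its
eligible addresses $e$. Then $a\succ e$. But $a$ is also eligible for that
thread, contradicting the disjointness in Lemma~\ref{lem:part}.
\end{proof}

\begin{proposition}\label{prop:presup}
In every judgment of every process derivation in an inside-out typing, the
destination extends no address in the context.
\end{proposition}

\begin{proof}
The destination belongs to the footprint, so it suffices to show that the
footprint avoids $\reg b$ for every address $b$ in the context. At the root,
this follows from (S) and $(\mathrm{D}^+)$. We show that it passes from a
conclusion to each premise.

In the first premise of $\mathsf{CUT}$ or ${\to}\mathsf{R}$, the destination is
a fresh variable, and no address in the context begins with it. In any other
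premise, the footprint is contained in that of the conclusion, by
Lemma~\ref{lem:part}. Each address in that premise's context either extends an
address in the conclusion's context, or is a fresh variable, or is the eligible
address introduced by $\mathsf{SNIP}$. In all three cases its region avoids the
premise's footprint.
\end{proof}

\end{document}
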